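\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Question}

\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\capped}[1]{\langle #1\rangle}

\begin{document}

\title{Truthfulness is Hard for Two Budget-Additive Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We separate truthful mechanisms from approximation algorithms in combinatorial auctions with budget-additive bidders. Without incentives, the welfare can be approximated within $4/3$ for any number of bidders, and for two bidders there is an FPTAS. We prove that for every constant $\rho<3/2$, no deterministic truthful polynomial-time mechanism guarantees a $\rho$-approximation, even for two bidders, unless $NP\subseteq P/poly$.

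Earlier separations for this bidding language apply only to VCG-based mechanisms. Ours applies to all deterministic mechanisms, including those that leave items unallocated. This answers, for deterministic mechanisms, a question of Dobzinski and Vondr\'ak (2012).

The proof has two main steps. We first show that when two items are very expensive, some of the prices that the mechanism offers are determined almost exactly. We then move from instances in which many cheap items matter to instances with two expensive items, while preserving the identity of the winner of one item. Together, these steps show that the menu of one of the bidders contains an exact knapsack constraint on $\Omega(m)$ of the $m$ items.
\end{abstract}

\section{Introduction}

Algorithmic Mechanism Design asks how well an objective can be approximated in polynomial time when the input is held by selfish players. For welfare maximization, the VCG mechanism is truthful and optimal, but it has to solve an NP-hard problem. Approximation algorithms are efficient, but usually no payments make them truthful. One would like to know for which valuation classes this tension is real.

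Budget-additive valuations are among the simplest classes for which the question arises. A bidder has a weight for every item and a budget, and values a bundle at the smaller of its total weight and the budget. Exact welfare maximization is NP-hard already for two such bidders \cite{LLN06}. On the other hand, there is an FPTAS for any constant number of bidders \cite{AM04}. For an arbitrary number of bidders there is a $4/3$-approximation \cite{CG10,S08}, which was slightly improved in \cite{K16}. Buchfuhrer et al.\ \cite{BDF10} showed that VCG-based mechanisms cannot match these guarantees. Dobzinski and Vondr\'ak \cite{DV12} asked for an impossibility result for this language that is not restricted to VCG-based mechanisms. We give one:

\medskip\noindent\textbf{Informal statement of the result:} With two budget-additive bidders, efficient algorithms lose almost nothing, whereas efficient deterministic truthful mechanisms lose a third of the welfare.

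\medskip\noindent The remainder of the introduction describes the model,\footnote{Formal details appear in Appendix \ref{app-formal}.} the earlier work, and the proof.

\subsection*{The Setting}

There is a set $M$ of $m$ items. A \emph{budget-additive} valuation is described by a weight vector $w\in\mathbb Q_{\geq0}^M$ and a budget $B\in\mathbb Q_{\geq0}$, written in binary. The value of a bundle $S$ is $\min\{B,w(S)\}$, where $w(S)=\sum_{j\in S}w_j$. The budget caps the value and not the payment, so utilities are quasilinear.

A mechanism receives the descriptions, gives the bidders disjoint bundles, and charges payments. It may leave items unallocated. It is \emph{truthful} if reporting the true valuation always maximizes a bidder's profit, that is, value minus payment. It is a \emph{$\rho$-approximation} if the welfare of its allocation is always at least $\OPT/\rho$. We call it \emph{polynomial time} if the allocation is computed in time polynomial in the length of the input. Nothing is assumed about the complexity of the payments.

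\subsection*{Hardness of Truthful Mechanisms with Succinct Valuations}

There are two known routes to computational hardness. The first shows that every truthful mechanism in a domain is an affine maximizer, in the spirit of Roberts' theorem \cite{R79}, and then that good affine maximizers are intractable. It succeeded for multi-unit auctions in which all units must be sold \cite{LMN03}, and for public projects \cite{PSS08}. For budget-additive bidders the second half of this plan is known. Unless $NP\subseteq P/poly$, efficient maximal-in-range mechanisms for $n$ bidders essentially cannot beat $\min\{n,m^{1/2-\epsilon}\}$ \cite{BDF10}; see also \cite{MPSS09,DSS15}. The first half is missing: the two-bidder characterizations of \cite{DS08,CKV08} concern other domains, and they assume that all items are allocated.

The second route is the direct hardness approach of \cite{D11}. By the taxation principle, a truthful mechanism offers each bidder a menu of bundle prices that depends only on the other bidders, and it must find a most profitable bundle in this menu. Dobzinski and Vondr\'ak \cite{DV12} used this to prove $m^{1/2-\epsilon}$-hardness for a class of succinct submodular valuations. Their valuations contain circuits, which encode both a SAT formula and the mechanism itself. A budget-additive valuation consists of $m+1$ numbers and has no room for such a construction.

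More recent separations are in the communication model \cite{D16b,AKSW20,RTWZ24,Q26}. They do not apply to a class in which a bidder can simply send the whole valuation. Nor is it enough that demand queries are NP-hard for budget-additive valuations, since it is the mechanism that chooses the prices. Indeed, the randomized mechanism of \cite{D16a} runs in polynomial time for budget-additive bidders because it uses only prices for which demand is easy to compute.

\subsection*{Truthful Mechanisms Cannot Beat $3/2$}

\noindent\textbf{Theorem:} Fix $\rho<3/2$. If there is a deterministic truthful polynomial-time $\rho$-approximation mechanism for two budget-additive bidders, then $NP\subseteq P/poly$.

\medskip\noindent Call the bidders Alice and Bob. The natural way for a mechanism to avoid hard menus is to round its prices, and to discard an item whenever the rounding makes it unclear who should get it. We exploit the fact that an item that accounts for a third of the optimal welfare cannot be discarded. For such an item $y$, Bob gets $y$ exactly when Alice does not. Suppose also that $y$ alone exhausts Alice's budget. Then her decision about $y$ compares the price of $y$ with the best deal that she can get on all the other items. Thus a single item ties the two menus together.

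Section \ref{sec-prices} considers profiles with two very expensive items, $x$ and $y$. There, certain differences between Bob's prices are affine functions of Alice's values. We deduce that there is a set $D$ of $\Omega(m)$ items that Bob can add to $x$ at a bounded cost, for every choice of $x\in D$.

In these profiles the cheap items are negligible, so the approximation ratio says nothing about how they are divided. Section \ref{sec-walk} therefore starts from a profile in which the cheap items carry two thirds of the welfare and Bob is forced to win $y$. We change the two valuations in turn, so that Bob keeps $y$ and one of Alice's items gradually becomes the second expensive item.

Section \ref{sec-knapsack} shows that Bob can win $y$ in the resulting profiles only if the menus support exponentially many divisions of the cheap items. It follows that on some set of $\Omega(m)$ items, the bundles that Alice can add to $x$ for less than the price of $y$ are essentially the solutions of a knapsack constraint of Bob's choice. Finding her most profitable bundle then solves Subset Sum.

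Several ingredients come from earlier work. The derivation of affine prices from three monotonicity relations is a local version of the two-player proofs of Roberts' theorem \cite{DS08,DN09}. The use of the Sauer--Shelah lemma follows \cite{PSS08,MPSS09,BDF10}. Learning about the price of a bundle by putting huge weights on its items is a device of \cite{DV12,D16b}.

\subsection*{Implications and Extensions}

\paragraph{More bidders.} Adding bidders with zero valuations extends the theorem to every $n\geq2$. Since $4/3<3/2$, algorithms are strictly stronger than deterministic truthful mechanisms for every such $n$, whether or not it is constant.

\paragraph{Subexponential time.} The reduction uses $O(s)$ items for $s$ integers of $O(s)$ bits each. Hence a mechanism as in the theorem whose running time is $2^{o(m)}$ times a polynomial would give circuits of size $2^{o(s)}$ for these Subset Sum instances.

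\paragraph{What remains open.} A second-price auction for the grand bundle is a $2$-approximation for two bidders, and we do not close the gap between $3/2$ and $2$. Our proof also needs the approximation guarantee to hold on every input, so it does not cover guarantees that hold only in expectation.

\begin{open}
Is there a deterministic truthful polynomial-time $(2-\epsilon)$-approximation for two budget-additive bidders, for some constant $\epsilon>0$? Is there a universally truthful PTAS?
\end{open}

\section{Pinning Down the Prices: $Q(y)-Q(D)\geq v-u-1$}\label{sec-prices}

Fix $1\leq\rho<3/2$ and a deterministic truthful $\rho$-approximation mechanism for two bidders. Its running time plays no role until Subsection \ref{subsec-reduction}. Throughout, $m$ is sufficiently large in terms of $\rho$.

We denote Alice's valuation by $a$ and Bob's by $b$. Alice's menu is $P_b$ and Bob's menu is $Q_a$. Menus are monotone functions $2^M\to[0,\infty]$ that vanish on $\emptyset$ and are finite on single items, and each bidder gets a most profitable bundle. We may assume that the mechanism accepts real weights and budgets. These facts are justified in Appendix \ref{app-formal}. They imply \emph{weak monotonicity}: if the other bidder is fixed, and a bidder gets $S$ with valuation $a$ and $S'$ with valuation $a'$, then $a'(S')-a(S')\geq a'(S)-a(S)$.

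Fix $\delta>0$ such that $1/\delta\geq100$ is an integer and $\rho(2+10\delta)<3-10\delta$. For every $Y>0$ and every profile,
\begin{equation}\label{eq-approx}
\OPT\geq(3-10\delta)Y\quad\Longrightarrow\quad\text{the welfare of the mechanism exceeds }(2+10\delta)Y.
\end{equation}

We write $S+j$ for $S\cup\{j\}$, $S-j$ for $S\setminus\{j\}$, and $\one_S$ for the indicator vector of $S$. We omit braces around sets of one or two items. Weight vectors are always nonnegative. Fix an item $y$ for the rest of the paper. For a weight vector $w$ on $M-y$:
\begin{itemize}
\item $[s;w]$ is the additive valuation with weight $s$ on $y$ and weights $w$ elsewhere. Its budget is its total weight.
\item $\capped{B;w}$ is the valuation with budget $B$, weight $B$ on $y$, and weights $w$ elsewhere. Every bundle that contains $y$ is worth $B$.
\end{itemize}
Given a second item $x\neq y$, let $N=M\setminus\{x,y\}$. An \emph{$x$-bundle} contains $x$ but not $y$, and a \emph{$y$-bundle} contains $y$ but not $x$. An allocation is \emph{split} if one bidder gets an $x$-bundle and the other a $y$-bundle. If an allocation is not split, then some bidder gets neither item. Finally, $U(u,v)$ is the unit-demand valuation with weight $u$ on $x$, weight $v$ on $y$, weight $0$ on $N$, and budget $\max\{u,v\}$. For $u\leq v$ we have $U(u,v)=\capped{v;u\one_x}$.

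\subsection{A Warm-up: Two Expensive Items}

\begin{lemma}[affine prices]\label{lem-affine}
For every $x\neq y$ there are a number $\beta_x$ and a function $V_x$ on weight vectors on $N$ with the following property. Let $0<u\leq v<(1+\delta)u$ and $Q=Q_{U(u,v)}$. Then:
\begin{enumerate}
\item $Q(y)-Q(x)=\beta_x(v-u)$.
\item If $z(N)<\delta u$, then $\max_{T\subseteq N}\,(z(T)-Q(T+x))=V_x(z)-Q(x)$.
\end{enumerate}
Moreover, $0\leq V_x(z)\leq z(N)$ for every $z$.
\end{lemma}

\begin{proof}
Fix $z$, and fix $t>0$ with $z(N)\leq\delta t$. Let $I_t=(t,(1+\delta)t)$. For $u,v\in I_t$, in either order, let $Q=Q_{U(u,v)}$. We first test this menu with three additive valuations of Bob that vanish on $N$.
\begin{itemize}
\item With weight $0$ on $x$ and $t/2$ on $y$, Bob gets $y$, by \eqref{eq-approx} with $Y=t/2$. Thus $Q(y)\leq t/2$. Symmetrically, $Q(x)\leq t/2$.
\item With weight $3t$ on both items, Bob gets both, by \eqref{eq-approx} with $Y=2t$. Thus $Q(xy)<\infty$.
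\item With weight $t/3$ on $x$ and $t$ on $y$, Bob gets a $y$-bundle, by \eqref{eq-approx} with $Y=2t/3$. Thus $Q(xy)-Q(y)\geq t/3$. Symmetrically, $Q(xy)-Q(x)\geq t/3$.
\end{itemize}
For $j\in\{x,y\}$ let $G_j=\max_{T\subseteq N}(z(T)-Q(T+j))$. By monotonicity of the menu, $0\leq G_j+Q(j)\leq z(N)$. In particular $-t/2\leq G_j\leq\delta t$. Define
\[
g_x=Q(xy)+G_y,\qquad g_y=Q(xy)+G_x .
\]
Both are at least $t/3$. Primed symbols denote the same quantities for another pair $u',v'\in I_t$.

\begin{claim}\label{cl-mono1}
If $u<u'$ then $g_x\leq g'_x$. If $v<v'$ then $g_y\leq g'_y$.
\end{claim}
\begin{proof}
By symmetry it suffices to prove the first statement. Suppose that $g'_x<s<g_x$. Give Bob weight $s$ on $x$, weight $s+t$ on $y$, weights $z$ on $N$, and budget $2s+t$. Since $s>t/3\geq z(N)$, the budget does not reduce the value of any $y$-bundle.

Against $U(u,v)$, his best $y$-bundle has profit $s+t+G_y\geq s+t/2$, while every bundle without $y$ has profit at most $s+\delta t$. His best bundle containing both items has profit $2s+t-Q(xy)$, which exceeds that of the best $y$-bundle by $s-g_x$. The same holds with primes. Hence he gets a $y$-bundle against $U(u,v)$, and both items against $U(u',v')$.

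In the first profile $\OPT\geq s+t+\max\{s,t\}\geq\frac32(s+t)$, and Bob's value is at most $s+t+\delta t$. By \eqref{eq-approx} with $Y=(s+t)/2$, Alice gets $x$. In the second profile she gets neither $x$ nor $y$. Weak monotonicity gives $0\geq u'-u$, a contradiction.
\end{proof}

\begin{claim}\label{cl-mono2}
If $v-u<v'-u'$ then $g_y-g_x\leq g'_y-g'_x$.
\end{claim}
\begin{proof}
Note that $g_y-g_x=G_x-G_y$. Suppose that $G'_x-G'_y<e<G_x-G_y$. Then $|e|<t$, so we can give Bob weights $s_x,s_y$ on $x,y$ with $s_y-s_x=e$ and $\max\{s_x,s_y\}=t$. Give him weights $z$ on $N$ and budget $t+z(N)$. Against either valuation of Alice we have $\OPT\geq2t$, while an allocation that is not split has welfare at most $(1+2\delta)t$. So both outcomes are split.

Bob's best $x$-bundle and best $y$-bundle have profits $s_x+G_x$ and $s_y+G_y$. Therefore Alice gets $y$ with $U(u,v)$ and gets $x$ with $U(u',v')$. Weak monotonicity gives $u'-u\geq v'-v$, a contradiction.
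\end{proof}

By the two claims and Lemma \ref{lem-pexider}, there are constants $\beta,c_1,c_2$ such that $g_x=\beta u+c_1$ and $g_y=\beta v+c_2$ on $I_t^2$. The permitted values of $t$ form an interval, and nearby values give overlapping squares. So the constants do not depend on $t$.

The difference between $g_y$ for the vector $z$ and $g_y$ for the zero vector is $G_x+Q(x)\in[0,z(N)]$. Since $v$ can be arbitrarily large, $\beta$ does not depend on $z$; call it $\beta_x$. Consequently $G_x+Q(x)$ does not depend on $(u,v)$; call it $V_x(z)$. For $z=0$ we get $Q(y)-Q(x)=\beta_x(v-u)+c_2-c_1$. Taking $u=v$ shows that $|c_2-c_1|\leq t/2$ for every $t>0$, so in this case $c_1=c_2$.

Given $u,v,z$ as in the statement, choose $t$ slightly smaller than $u$. This proves Lemma \ref{lem-affine}.
\end{proof}

\paragraph{Naming the bidders.} The lemma also holds with the bidders exchanged, and then gives slopes $\beta'_x$. For every $x$ we have $\max\{\beta_x,\beta'_x\}\geq1$. To see this, let both bidders report $U(u,v)$ with $u<v<(1+\delta)u$. By \eqref{eq-approx} the outcome is split. But if both slopes were below $1$, each bidder would strictly prefer $y$ to every $x$-bundle. After exchanging the names of the bidders if necessary, we may thus assume that
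\[
X=\{x\neq y:\beta_x\geq1\}\quad\text{satisfies}\quad|X|\geq(m-1)/2 .
\]

\subsection{Changing the Level of the Expensive Items}

\begin{definition}
A profile $(a,b)$ is \emph{separated} (with respect to $x$) if
\[
a(y)+b(M-y)>\rho\cdot\max\{a(M)+b(N),\ a(N)+b(M)\}.
\]
\end{definition}

The outcome of a separated profile is split. The next lemma says that in such profiles the winner of $y$ is governed by the differences between the weights of $x$ and $y$.

\begin{lemma}[shifting]\label{lem-shift}
Fix $x\neq y$ and weight vectors $w,z$ on $N$. Let Alice's valuation range over $\capped{q;p\one_x+w}$ with $q-p\geq w(N)$. Let Bob's valuation range over one of the following two families, fixed in advance:
\[
[q';p'\one_x+z],\qquad\text{or}\qquad\capped{q';p'\one_x+z}\ \text{ with }q'-p'\geq z(N).
\]
Call $q-p$ and $q'-p'$ the \emph{gaps} of Alice and Bob. Consider two separated profiles of this form. Suppose that Bob gets $y$ in the first, and that in the second Alice's gap is strictly smaller and Bob's gap is strictly larger. Then Bob gets $y$ in the second profile.
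\end{lemma}

\begin{proof}
Each of the three sums in the definition of a separated profile is an affine function of $(p,q,p',q')$. Hence the separated profiles form a convex and relatively open subset of the convex parameter domain. Divide the segment between the two profiles into equal steps $(a_0,b_0),\ldots,(a_\ell,b_\ell)$. By compactness, if $\ell$ is large then all the profiles $(a_i,b_i)$ and $(a_{i+1},b_i)$ are separated, and so have split outcomes.

Suppose that Bob gets $y$ in $(a_i,b_i)$. Passing to $a_{i+1}$ changes Alice's value for every $x$-bundle by the change in $p$, and for every $y$-bundle by the change in $q$, which is strictly smaller. By weak monotonicity she still gets $x$, so Bob gets $y$ in $(a_{i+1},b_i)$. Passing to $b_{i+1}$ strictly favors Bob's $y$-bundles over his $x$-bundles in the same way. So he gets $y$ in $(a_{i+1},b_{i+1})$.
\end{proof}

\subsection{A Large Bundle with a Bounded Marginal Price}

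Lemma \ref{lem-affine} leaves open the possibility that Bob cannot buy any cheap items once $x$ and $y$ are expensive. The next proposition rules this out. It is important that one set $D$ works for all $x\in D$, since in Section \ref{sec-walk} the mechanism will choose $x$.

\begin{proposition}\label{prop-cheap}
There is a set $D\subseteq X$ with $|D|\geq(3/\rho-2)|X|$ such that for every $x\in D$ and all $1/\delta<u\leq v<(1+\delta)u$, the menu $Q=Q_{U(u,v)}$ satisfies
\[
Q(y)-Q(D)\geq v-u-1 .
\]
\end{proposition}

The proof uses Lemmas \ref{lem-affine} and \ref{lem-shift} and appears in Appendix \ref{app-cheap}. Since menus are monotone, the inequality is inherited by subsets of $D$. Removing at most one item, we assume from now on that $|D|=2h$, where $h=\Omega(m)$ is an integer.

\section{From One Expensive Item to Two}\label{sec-walk}

From now on let $t=2^{5m}$. For $x\in D$, numbers $d,e\geq0$, and weight vectors $w,z$ on $N$, define the \emph{standard} valuations
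\[
a[d,w]=\capped{2t+d;\,2t\one_x+w},\qquad b[e,z]=[t+e;\,t\one_x+z],\qquad b^{\rm cap}[e,z]=\capped{t+e;\,t\one_x+z}.
\]
We use them only when $d,e,w(N),z(N)<\delta t$. Every profile of standard valuations is then separated: $a(y)+b(M-y)\geq3t$, and the other two sums in the definition are at most $(2+3\delta)t$.

We now show that for every bisection of $D$ there is a standard profile in which Bob wins $y$, even though Alice's gap exceeds his by about $\delta h$.

\begin{proposition}\label{prop-walk}
For every $A\subseteq D$ with $|A|=h$ there are an item $x\in D$, a number $0\leq J\leq h/\delta$, and a weight vector $z$ supported on $D-x$, such that:
\begin{enumerate}
\item $z_j\geq1$ for every $j\in D\setminus(A+x)$, and $z(N)\leq h+J$.
\item Bob gets $y$ in the profile $\big(a[(1+\delta)h+J-1,\ \one_{A-x}],\ b[h+J,\ z]\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma=\delta h$, $\tau_i=i\sigma$, and $Y_i=h+\tau_i$. We construct items $x_0,x_1,\ldots\in D$, where $x_0$ is arbitrary. Given $x_0,\ldots,x_i$, let $\zeta^i=\sigma(\one_{x_1}+\cdots+\one_{x_i})$, so that $\zeta^i(D)=\tau_i$, and define
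\begin{align*}
a_i&=\capped{(1+\delta)h+2\tau_i+2^{-i};\ \ \one_A+(\tau_i+\zeta^i(x_i))\one_{x_i}},\\
b_i&=[\,Y_i-2^{-i};\ \ \one_{D\setminus A}+\zeta^i\,].
\end{align*}
The terms $2^{-i}$ serve only to break ties. Alice's weights on $M-y$ sum to at most $h+2\tau_i$, so $a_i$ is additive on $M-y$.

\begin{claim}\label{cl-bounds}
For any choice of $x_0,\ldots,x_i$, we have $b_i(M)\leq2Y_i$. In the profile $(a_i,b_i)$, every allocation that discards $y$ has welfare at most $2Y_i$, and $\OPT\geq(3-\delta)Y_i$.
\end{claim}
\begin{proof}
The first bound is immediate. For the second, the larger of the two weights is at most $1+\zeta^i(j)$ for $j\in D-x_i$, and at most $1+\tau_i+\zeta^i(x_i)$ for $x_i$. These bounds sum to $2h+2\tau_i$.

For the third, give Alice $x_i$ and the items of $A$ outside the support of $\zeta^i$. Give Bob everything else. The item $y$ contributes at least $Y_i-1$. Alice's added weight on $x_i$ and Bob's added weights on the other items contribute $2\tau_i$ in total. The original unit weights contribute at least $2h-(i+1)$. Thus $\OPT\geq3Y_i-(i+2)$. Finally, $\delta Y_i=\delta h+i\delta^2h\geq2+i$, since $h$ is large.
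\end{proof}

\begin{claim}\label{cl-keeps}
The items can be chosen so that for every $i$, Bob gets $y$ in $(a_i,b_i)$, and $x_{i+1}=x_i$ whenever Alice gets $x_i$ in $(a_i,b_i)$.
\end{claim}
\begin{proof}
If Bob does not get $y$ in $(a_0,b_0)$, then the welfare is at most $(1+\delta)h+1+h\leq(2+2\delta)Y_0$. This contradicts \eqref{eq-approx} and Claim \ref{cl-bounds}.

Suppose that Bob gets $y$ in $(a_i,b_i)$, and let $S_i$ be Alice's bundle. The welfare exceeds $2Y_i\geq b_i(M)$, so $a_i(S_i)>0$ and $S_i\cap D\neq\emptyset$. Let $x_{i+1}=x_i$ if $x_i\in S_i$. Otherwise let $x_{i+1}$ be any item of $S_i\cap D$.

First change Alice's valuation to $a_{i+1}$. If $x_i\in S_i$, her value for $S_i$ grows by $2\sigma$. Otherwise it grows by $\tau_{i+1}+\zeta^{i+1}(x_{i+1})\geq2\sigma$. Her value for any bundle containing $y$ grows by only $2\sigma-2^{-i-1}$. By weak monotonicity she does not get $y$ in $(a_{i+1},b_i)$.

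We claim that $y$ is not discarded in this profile. Let $W$ be the largest welfare of an allocation that discards $y$. Bob's weights in $b_i$ are at most those in $b_{i+1}$, so Claim \ref{cl-bounds} gives $W\leq2Y_{i+1}\leq2(1+\delta)Y_i$. Bob is additive, so $\OPT\geq W+b_i(y)\geq W+(1-\delta)Y_i$. Hence $\OPT/W\geq(3+\delta)/(2+2\delta)>\rho$. It follows that Bob gets $y$ in $(a_{i+1},b_i)$.

Now change Bob's valuation to $b_{i+1}$. His value grows by more than $\sigma$ for every bundle containing $y$, and by at most $\sigma$ for every other bundle. By weak monotonicity he gets $y$ in $(a_{i+1},b_{i+1})$.
\end{proof}

Let $i_0=1/\delta^2$. For $i\geq i_0$ we have $h\leq\delta Y_i$. If Alice did not get $x_i$ in $(a_i,b_i)$, the welfare would be at most $h+2Y_i\leq(2+\delta)Y_i$, contradicting \eqref{eq-approx}. So all the items $x_i$ with $i\geq i_0$ equal a single item $x$, and $\zeta^i$ no longer changes outside $x$. Let $J=\zeta^{i_0}(D-x)\leq\tau_{i_0}=h/\delta$, and let $z$ be the restriction of $\one_{D\setminus A}+\zeta^{i_0}$ to $N$. The first part of the proposition holds.

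For $i\geq i_0$ the weights on $N$ are $\one_{A-x}$ for Alice and $z$ for Bob, and $\zeta^i(x)=\tau_i-J$. The gaps of Alice and Bob are therefore
\[
(1+\delta)h+J+2^{-i}-\one_A(x)>(1+\delta)h+J-1\qquad\text{and}\qquad h+J-2^{-i}-\one_{D\setminus A}(x)<h+J .
\]
As $i\to\infty$, we have $a_i(y)+b_i(M-y)\geq3\tau_i$, while $a_i(M)+b_i(N)$ and $a_i(N)+b_i(M)$ exceed $2\tau_i$ by a bounded amount. So $(a_i,b_i)$ is separated for large $i$. Since $(1+\delta)h+J-1\geq|A-x|$, Lemma \ref{lem-shift} applies to this profile and the standard profile in the statement. This proves Proposition \ref{prop-walk}.
\end{proof}

\section{A Knapsack in the Menu}\label{sec-knapsack}

Let $x\in D$. Call $b=b[e,z]$ \emph{admissible} if $z$ is supported on $D-x$ and $e,z(N)\leq2^{2m}$. For $S\subseteq N$, let
\[
R_b(S)=P_b(y)-P_b(S+x)
\]
be the amount that Alice saves by buying $S+x$ instead of $y$. It is nonincreasing in $S$, and may equal $-\infty$. If her valuation is $a[d,w]$, then the profit of $S+x$ minus the profit of $y$ is
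\begin{equation}\label{eq-adv}
R_b(S)-\max\{0,\ d-w(S)\}.
\end{equation}
No bundle containing $y$ is more profitable for her than $y$ itself, and the outcome is split. Therefore, if \eqref{eq-adv} is positive for some $S$, then Bob gets $y$. Conversely, if Bob gets $y$, then Alice gets a bundle $S+x$ for which \eqref{eq-adv} is maximal and nonnegative.

\subsection{Probing Alice's Menu}

Let $L=2^{3m}$. For $S\subseteq N$ and $2\leq r\leq L$, define the \emph{probe} $a_{S,r}=a[L|S|+r,\ L\one_S]$. For this valuation, the value of \eqref{eq-adv} at a set $S'$ is
\begin{equation}\label{eq-probe}
R_b(S')-r-L\,|S\setminus S'| .
\end{equation}

\begin{lemma}\label{lem-exchange}
If an admissible $b[e,z]$ gets the $y$-bundle $T+y$ against $a_{S,r}$, where $T\subseteq N$, then $z(N\setminus T)+r-2\leq e$.
\end{lemma}

\begin{proof}
Let $b'=b^{\rm cap}[z(N)+r-2,\ z]$, so that $b'(y)-b'(D)=r-2$. First let Alice report $a[r-\frac12,0]=U(2t,2t+r-\frac12)$. By Proposition \ref{prop-cheap}, Bob's price for $y$ exceeds his price for $D$ by at least $r-\frac32$. So $b'$ does not get $y$, and Alice does. Hence $P_{b'}(y)-P_{b'}(x)\leq r-\frac12$.

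Now let Alice report $a_{S,r}$ against $b'$. Every $x$-bundle is worth at least $r$ less to her than $y$, and saves at most $r-\frac12$. So she gets $y$, and Bob gets $T'+x$ for some $T'\subseteq N$. Writing $Q=Q_{a_{S,r}}$, his choice shows that
\[
t+z(T')-Q(T'+x)\ \geq\ t+z(N)+r-2-Q(y).
\]
The valuation $b[e,z]$ faces the same menu $Q$ and gets $T+y$. Since $Q(T+y)\geq Q(y)$,
\[
t+e+z(T)-Q(y)\ \geq\ t+z(T')-Q(T'+x).
\]
Combining the two inequalities proves the lemma.
\end{proof}

\begin{lemma}\label{lem-probe}
Let $b=b[e,z]$ be admissible, $S\subseteq N$, and $2\leq r\leq L$.
\begin{enumerate}
\item If $R_b(S)>r$, then Bob gets $y$ against $a_{S,r}$.
\item $R_b(S)\leq e+2<L$.
\item If Bob gets $y$ against $a_{S,r}$, then Alice gets all of $S$, and $R_b(S)\geq r$.
\item If $z(S)\geq e$, then $R_b(S)\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from \eqref{eq-probe} with $S'=S$. For part 2 it suffices to consider $S=\emptyset$. If $R_b(\emptyset)>e+2$, choose $r$ with $e+2<r<\min\{R_b(\emptyset),L\}$. Part 1 and Lemma \ref{lem-exchange} give $r-2\leq e$, a contradiction.

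For part 3, let $S'+x$ be Alice's bundle. Then \eqref{eq-probe} is nonnegative. By part 2 this forces $S\subseteq S'$, and so $R_b(S)\geq R_b(S')\geq r$.

For part 4, suppose that $2<r<R_b(S)$. By parts 1 and 3, against $a_{S,r}$ Bob gets a bundle $T+y$ that is disjoint from $S$. Lemma \ref{lem-exchange} gives $z(S)\leq z(N\setminus T)<e$.
\end{proof}

Part 4 says that bundles that are too heavy for Bob are expensive for Alice. We next prove a converse for many bundles. Let $C=4h/\delta$, an integer of size $O(m)$.

\begin{lemma}\label{lem-rich}
For every $A\subseteq D$ with $|A|=h$ there are $x_A\in D$, $S_A\subseteq A-x_A$, and $T_A\subseteq D\setminus(A+x_A)$ such that:
\begin{enumerate}
\item $|S_A|+|T_A|\geq(1+\delta/2)h$.
\item For $x=x_A$, every admissible $b'=b[e',z']$ with $z'(N\setminus T_A)<e'-C$ has $R_{b'}(S_A)\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_A=x$, $J$, and $z$ from Proposition \ref{prop-walk}. Let $d=(1+\delta)h+J-1$ and $e=h+J$. The valuation $b=b[e,z]$ is admissible, and it gets $y$ against $a[d,\one_{A-x}]$. Let $S+x$ be Alice's bundle in this profile, where $S\subseteq N$, and let $S_A=S\cap A$. By \eqref{eq-adv}, $R_b(S_A)\geq R_b(S)\geq d-|S_A|$.

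Let $r=d-|S_A|-1$. Then $3\leq\delta h-2\leq r<R_b(S_A)<L$. By Lemma \ref{lem-probe}, against the probe $a_{S_A,r}$ the valuation $b$ gets $T+y$ for some $T\subseteq N$. Let $T_A=T\cap(D\setminus A)$. We have $z(N\setminus T)\geq h-1-|T_A|$, so Lemma \ref{lem-exchange} gives
\[
(h-1-|T_A|)+(d-|S_A|-1)-2\leq e .
\]
Since $d-e=\delta h-1$, we get $|S_A|+|T_A|\geq(1+\delta)h-5$. This proves part 1.

Let $Q=Q_{a_{S_A,r}}$. The valuation $b$ chose $T+y$ when it could have bought $x$ alone, so
\[
Q(T+y)-Q(x)\leq e+z(T)\leq2(h+J)\leq C .
\]
Let $b'$ be as in part 2, and let it face the same menu. Its profit from $T+y$ is at least
\[
t+e'+z'(T_A)-Q(x)-C>t+z'(N)-Q(x),
\]
and the right-hand side bounds the profit of every $x$-bundle. The outcome is split, so $b'$ gets $y$ against $a_{S_A,r}$. By part 3 of Lemma \ref{lem-probe}, $R_{b'}(S_A)\geq r\geq3$.
\end{proof}

\subsection{The Structure Theorem}

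\begin{theorem}[a knapsack in the menu]\label{thm-knapsack}
There are an item $x\in D$ and a set $K\subseteq D-x$ with $|K|=\Omega(m)$ such that the following holds. For every admissible $b=b[e,z]$ with $z$ supported on $K$, and every $W\subseteq K$,
\[
z(W)<e-C\ \Longrightarrow\ R_b(W)\geq3,\qquad\qquad z(W)\geq e\ \Longrightarrow\ R_b(W)\leq2 .
\]
\end{theorem}

\begin{proof}
The second implication is part 4 of Lemma \ref{lem-probe}. For the first, let $\ell=\lfloor\delta h/4\rfloor$ and let $I$ be a uniformly random $\ell$-subset of $D$. For every $A$ as in Lemma \ref{lem-rich},
\[
\Pr[I\subseteq S_A\cup T_A]\geq\left(\frac{(1+\delta/2)h-\ell}{2h}\right)^{\ell}\geq2^{-\ell}(1+\delta/4)^{\ell}.
\]
There are at least $2^{2h}/(2h+1)$ sets $A$, and at most $2h$ values of $x_A$. So we can fix $I$ and $x$ for which the family $\mathcal A=\{A: x_A=x,\ I\subseteq S_A\cup T_A\}$ has at least $2^{2h-\ell}(1+\delta/4)^\ell/(2h+1)^2$ members. In particular $x\notin I$.

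At most $2^{2h-\ell}$ sets have any given intersection with $I$. Hence the members of $\mathcal A$ have at least $(1+\delta/4)^\ell/(2h+1)^2=2^{\Omega(\ell)}$ distinct intersections with $I$. By Proposition \ref{prop-sauer}, they shatter a set $K\subseteq I$ of size $\Omega(\ell)=\Omega(m)$.

Given $W\subseteq K$, choose $A\in\mathcal A$ with $A\cap K=W$. Since $K\subseteq S_A\cup T_A$, we have $W\subseteq S_A$ and $K\setminus T_A=W$. Thus $z(N\setminus T_A)=z(W)$. If $z(W)<e-C$, Lemma \ref{lem-rich} gives $R_b(W)\geq R_b(S_A)\geq3$.
\end{proof}

\subsection{The Reduction}\label{subsec-reduction}

\begin{theorem}[main theorem]\label{thm-main}
Fix $\rho<3/2$. If there is a deterministic truthful polynomial-time $\rho$-approximation mechanism for two budget-additive bidders, then $NP\subseteq P/poly$.
\end{theorem}

\begin{proof}
We solve Subset Sum with polynomial advice. The input consists of positive integers $c_1,\ldots,c_s$ and a positive integer target $B\leq\sum_jc_j$. Choose $m$, depending only on the input length and linear in it, so that $\sum_jc_j\leq2^m$ and the set $K$ of Theorem \ref{thm-knapsack} has at least $s$ items. The advice specifies $x$, $y$, $K$, and which bidder is Alice. View $c$ as a weight vector supported on $s$ items of $K$.

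Let $\Lambda=2C+2$ and $e=\Lambda B+C+1$. Run the mechanism on
\[
a=a[LB,\ Lc],\qquad b=b[e,\ \Lambda c].
\]
All the numbers are integers with $O(m)$ bits, $a$ is standard, and $b$ is admissible. Accept if and only if Alice's bundle has $c$-weight exactly $B$. Clearly we never accept a no-instance.

By Theorem \ref{thm-knapsack}, a set $W\subseteq K$ has $R_b(W)\geq3$ if $c(W)\leq B$, and $R_b(W)\leq2$ if $c(W)\geq B+1$. In a yes-instance some $W\subseteq K$ has $c(W)=B$, and for this set \eqref{eq-adv} is at least $3$. So Alice gets a bundle $S+x$, where $S\subseteq N$, with
\[
R_b(S)-L\cdot\max\{0,\ B-c(S)\}\geq3 .
\]
Since $R_b(S)<L$, we have $c(S)\geq B$. Since $R_b(S\cap K)\geq R_b(S)\geq3$, we have $c(S)=c(S\cap K)\leq B$. Hence we accept.
\end{proof}

\appendix

\section{Formalities}\label{app-formal}

\subsection{Menus}

We identify a valuation with its description, so a mechanism may treat two descriptions of the same function differently. The following normalization of menus is standard; see, e.g., \cite{DV12,D16b}.

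Fix Bob's report $b$. By truthfulness, all reports of Alice that win the same bundle $S$ pay the same amount $\pi(S)$. Let $\pi_0$ be the smallest of these finitely many amounts, and define
\[
P_b(S)=\min\{\pi(S')-\pi_0:\ S'\supseteq S\text{ and some report of Alice wins }S'\},
\]
where the minimum of the empty set is $\infty$. Then $P_b$ is monotone and $P_b(\emptyset)=0$. Suppose that $a$ wins $S^*$, and let $S'\supseteq S$ be a bundle that some report wins. Then
\[
a(S^*)-P_b(S^*)\geq a(S^*)-\pi(S^*)+\pi_0\geq a(S')-\pi(S')+\pi_0\geq a(S)-(\pi(S')-\pi_0).
\]
So $S^*$ maximizes $a(S)-P_b(S)$. Bob's menu $Q_a$ is defined in the same way. Weak monotonicity follows by adding the optimality conditions of two valuations that face the same menu.

\subsection{Real Weights and Budgets}

The given mechanism is defined only on rational inputs. We extend it to real inputs for the purpose of the analysis. For every real description $a$, fix a sequence of rational descriptions $a^k\to a$, which is constant if $a$ is rational. Fix a nonprincipal ultrafilter on the indices $k$.

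There are finitely many allocations, so exactly one of them is chosen in $(a^k,b^k)$ for a set of indices in the ultrafilter. Let this be the allocation in $(a,b)$. Let $P_b(S)$ and $Q_a(S)$ be the limits of $P_{b^k}(S)$ and $Q_{a^k}(S)$ in $[0,\infty]$ along the ultrafilter. These menus are monotone, vanish on $\emptyset$, and depend only on the other bidder.

The price of Alice's bundle in $(a^k,b^k)$ is at most $a^k(M)$, so its limit is finite, and likewise for Bob. The inequalities that express profit maximization and the approximation ratio therefore pass to the limit. Every single item has a finite price, since a bidder who values only this item, and values it highly enough, must get it. The extension agrees with the original mechanism on rational inputs, and the reduction runs the mechanism only on integers.

\subsection{Two Auxiliary Facts}

\begin{lemma}\label{lem-pexider}
Let $I$ be an open interval, and let $f,g:I^2\to\mathbb R$. Suppose that for any two points $p=(u,v)$ and $p'=(u',v')$:
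\begin{itemize}
\item if $u<u'$ then $f(p)\leq f(p')$;
\item if $v<v'$ then $g(p)\leq g(p')$;
\item if $v-u<v'-u'$ then $g(p)-f(p)\leq g(p')-f(p')$.
\end{itemize}
Then $f=\beta u+c_1$ and $g=\beta v+c_2$ for some constants $\beta,c_1,c_2$.
\end{lemma}

\begin{proof}
Fix $v_0\in I$ and let $\phi(u)=f(u,v_0)$. This function is nondecreasing. By the first condition, $f(u,v)=\phi(u)$ for all $v$ whenever $\phi$ is continuous at $u$, and so for all but countably many $u$. In the same way there are nondecreasing functions $\psi$ and $\chi$ with $g=\psi(v)$ and $g-f=\chi(v-u)$ at their points of continuity. Thus $\psi(v)-\phi(u)=\chi(v-u)$ almost everywhere on $I^2$.

Monotone functions are locally integrable, so we may apply $\partial_u+\partial_v$ in the sense of distributions. This gives $\psi'(v)=\phi'(u)$ on $I^2$, and hence both sides equal one constant $\beta$. So $\phi$ and $\psi$ agree almost everywhere with affine functions of slope $\beta$. Being monotone, they agree with them everywhere. In particular they are continuous, so $f=\phi(u)$ and $g=\psi(v)$ everywhere.
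\end{proof}

A family of sets \emph{shatters} $K$ if every subset of $K$ is the intersection of $K$ with a member of the family.

\begin{proposition}[Sauer \cite{Sa72}, Shelah \cite{Sh72}]\label{prop-sauer}
A family of more than $\sum_{i<k}\binom{\ell}{i}$ subsets of an $\ell$-element set shatters some set of size $k$. Consequently, for every $\gamma>0$ there is $\gamma'>0$ such that for large $\ell$, any family of at least $2^{\gamma\ell}$ subsets shatters a set of size at least $\gamma'\ell$.
\end{proposition}

\section{Proof of Proposition \ref{prop-cheap}}\label{app-cheap}

We first find $D$ in a menu that Bob faces when Alice wants only $y$. We then use Alice's prices to compare this menu with the menus of Lemma \ref{lem-affine}.

\subsection{Part 1: Choosing $D$}

For $v\in[1-\delta,1]$, let $a_v=\capped{v;0}$ be the valuation that values only $y$, and let $Q_v=Q_{a_v}$. Let Bob be additive, with weight $1/(2|X|)$ on each item of $X$ and $0$ elsewhere. Let $D_v$ be the set of items of $X$ that he gets against $a_v$. Here $\OPT=v+\frac12$ and Alice contributes at most $v$, so
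\[
\frac{|D_v|}{2|X|}\geq\frac{v+1/2}{\rho}-v\geq\frac{3}{2\rho}-1 .
\]
Thus $D_v$ has the required size. Bob's choice also shows that $Q_v(D_v)-Q_v(D')\leq|D_v\setminus D'|/(2|X|)$ for every $D'\subseteq D_v$. This has the following consequence.

\begin{quote}
$(*)$ Suppose that Bob is additive on $M-y$, with weights at least $1/(2|X|)$ on $D_v$ and $0$ on the rest of $M-y$. Then $D_v$ is a most profitable bundle in $Q_v$ among those without $y$.
\end{quote}

Let $k_v=Q_v(y)-Q_v(D_v)$. We claim that $\frac12\leq k_v\leq\frac32$. Both bounds use \eqref{eq-approx} with $Y=\frac12$. If Bob values only $y$, at $\frac32$, then he gets it, so $Q_v(y)\leq\frac32$. If his valuation is $\capped{1;\one_{D_v}/(2|D_v|)}$, then he does not get $y$, since the welfare would be $1$ while $\OPT\geq v+\frac12$. By $(*)$, $\frac12-Q_v(D_v)\geq1-Q_v(y)$.

Let $\eta=\delta/(4m)$. There are infinitely many values of $v$ and finitely many possible sets $D_v$, and $k_v$ is bounded. So there are $v^-<v^+$ with $D_{v^-}=D_{v^+}$ and $|k_{v^-}-k_{v^+}|<\eta$. Let $D$ be the common set, let $k=k_{v^-}$, and let $\kappa=\max\{1,k\}\leq\frac32$.

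\subsection{Part 2: A Two-Parameter Family of Valuations}

Fix $x\in D$, and write $\beta=\beta_x\geq1$. Let $\mu=\one_{D-x}/(|D|-1)$ and $V(\lambda)=V_x(\lambda\mu)$. For $\lambda\in[\frac\kappa2,\frac\kappa2+\delta]$ and $\theta\in[k-\delta,k+\delta]$, define
\[
b(\lambda,\theta)=\capped{\tfrac{3\kappa}2+\lambda+\theta;\ \ \tfrac{3\kappa}2\one_x+\lambda\mu}.
\]
This valuation satisfies the hypothesis of $(*)$, and it values $y$ exactly $\theta$ more than $D$.

\begin{claim}\label{cl-rigid}
Let $b=b(\lambda,\theta)$.
\begin{enumerate}
\item If $0\leq u\leq v$ and $v\in[1-\delta,1]$, then $y$ is allocated in the profile $(U(u,v),b)$.
\item If $\theta<k$, then $P_b(y)\leq v^-$. If $\theta=k+\eta$, then $P_b(y)\geq v^+$.
\end{enumerate}
\end{claim}
\begin{proof}
An allocation that discards $y$ has welfare at most $\frac{3\kappa}2+\lambda\leq2\kappa+\delta$. On the other hand, $\OPT\geq\frac{3\kappa}2+\lambda+\max\{v,\theta\}\geq3\kappa-\delta$. Part 1 follows from \eqref{eq-approx} with $Y=\kappa$.

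If $\theta<k$, then against $a_{v^-}=U(0,v^-)$ Bob strictly prefers $D$ to every bundle containing $y$. By part 1 Alice gets $y$, so $P_b(y)\leq v^-$. If $\theta=k+\eta>k_{v^+}$, then by $(*)$ Bob gets $y$ against $a_{v^+}$. Alice's profit is then at most $0$, so $P_b(y)\geq v^+$.
\end{proof}

\begin{claim}\label{cl-formula}
For $b=b(\lambda,\theta)$, the difference $r(b)=P_b(y)-P_b(x)$ equals $(\lambda+\theta-V(\lambda))/\beta$.
\end{claim}
\begin{proof}
Let $r^*=(\lambda+\theta-V(\lambda))/\beta$. Since $0\leq V(\lambda)\leq\lambda$ and $\beta\geq1$, we have $0<r^*\leq\frac{3\kappa}2+2\delta$. For $0<d<\frac{5\kappa}2$, consider the \emph{low} profile $(U(\frac{5\kappa}2-d,\frac{5\kappa}2),\,b)$. It is separated, since
\[
a(y)+b(M-y)\geq\tfrac{9\kappa}2,\qquad a(M)+b(N)\leq3\kappa+\delta,\qquad a(N)+b(M)\leq3\kappa+2\delta .
\]
For $d',\theta'>0$ and sufficiently large $H$, the \emph{high} profile
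\[
\big(U(H,H+d'),\ \capped{H+\lambda+\theta';\ H\one_x+\lambda\mu}\big)
\]
is separated as well. By Lemma \ref{lem-affine}, in the high profile the profit of Bob's best $y$-bundle minus the profit of his best $x$-bundle is
\[
\lambda+\theta'-V(\lambda)-\beta d'=\beta(r^*-d')+(\theta'-\theta).
\]

Suppose that $d<r^*$. Choose $d'\in(d,r^*)$, and $\theta'$ slightly below $\theta$. Bob gets $y$ in the high profile, and by Lemma \ref{lem-shift} also in the low profile. There Alice gets $x$, so $r(b)\geq d$.

Suppose that $d>r^*$. Choose $d'\in(r^*,d)$, and $\theta'$ slightly above $\theta$. Bob does not get $y$ in the high profile, so by Lemma \ref{lem-shift} he does not get it in the low profile either. There Alice gets $y$, so $r(b)\leq d$. Letting $d$ tend to $r^*$ from both sides proves the claim.
\end{proof}

\subsection{Part 3: A Convexity Argument}

Let $\lambda_0=\frac\kappa2$, $\lambda_1=\frac\kappa2+\delta$, and $\lambda_2=\frac\kappa2+\frac\delta2$. Consider the valuations
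\[
b_0=b(\lambda_0,k+\eta),\qquad b_1=b(\lambda_1,k-2\eta),\qquad b_2=b(\lambda_2,k-\eta/4).
\]

\begin{claim}\label{cl-convex}
$r(b_2)\geq r(b_1)$.
\end{claim}
\begin{proof}
Otherwise choose $d$ with $r(b_2)<d<r(b_1)$, and choose $v\in(v^-,v^+)$. By Claim \ref{cl-rigid}, $0<d<P_{b_1}(y)\leq v^-$. So $a=U(v-d,v)$ is a valid valuation. We apply Claim \ref{cl-rigid} to each of the three valuations of Bob.
\begin{itemize}
\item Against $b_0$, Alice's price for $y$ is at least $v^+>v$. She does not get $y$, so Bob does.
\item Against $b_1$, she strictly prefers $x$ to every bundle containing $y$, since $r(b_1)>d$. Again Bob gets $y$.
\item Against $b_2$, her profit from $y$ is at least $v-v^->0$. It also exceeds the profit of every $x$-bundle, since $r(b_2)<d$. So Alice gets $y$.
\end{itemize}
Now consider the single menu $Q_a$. For $b=b(\lambda,\theta)$, let
\[
\Delta(\lambda,\theta)=b(y)-Q_a(y)-\max_{T\subseteq M-y}\big(b(T)-Q_a(T)\big).
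\]
Bob can get $y$ only if $\Delta\geq0$, and must get it if $\Delta>0$. The function $\Delta$ is concave, and is affine in $\theta$ with slope $1$. It is nonnegative at the parameters of $b_0$ and $b_1$, and hence at their midpoint $(\lambda_2,k-\eta/2)$. Therefore it is positive at the parameters of $b_2$. So Bob gets $y$ in $(a,b_2)$, a contradiction.
\end{proof}

Claims \ref{cl-formula} and \ref{cl-convex} give
\[
V(\lambda_1)-V(\lambda_2)\geq\frac\delta2-\frac{7\eta}4>\frac\delta2\left(1-\frac1m\right).
\]
Let $1/\delta<u\leq v<(1+\delta)u$ and $Q=Q_{U(u,v)}$. Since $\lambda_1<1<\delta u$, Lemma \ref{lem-affine} applies to $\lambda_1\mu$ and $\lambda_2\mu$. Choose $T\subseteq N$ with
\[
V(\lambda_1)=\lambda_1\mu(T)-Q(T+x)+Q(x).
\]
Using the same set $T$ for $\lambda_2$ shows that $V(\lambda_1)-V(\lambda_2)\leq\frac\delta2\mu(T)$. Hence $\mu(T)>1-1/m$, and so $T$ contains $D-x$. Since $V(\lambda_1)\geq0$,
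\[
Q(D)\leq Q(T+x)\leq Q(x)+\lambda_1\leq Q(x)+1 .
\]
Finally, $Q(y)-Q(x)=\beta(v-u)\geq v-u$. This proves Proposition \ref{prop-cheap}. \qed

\end{document}
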